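\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{statement}{}[section]
\newenvironment{lemma}{\begin{statement}{\bf Lemma.}}{\end{statement}}
\newenvironment{theorem}{\begin{statement}{\bf Theorem.}}{\end{statement}}
\newenvironment{proposition}{\begin{statement}{\bf Proposition.}}{\end{statement}}
\newenvironment{definition}{\begin{statement}{\bf Definition.}}{\end{statement}}
\newenvironment{example}{\begin{statement}{\bf Example.}\rm}{\end{statement}}
\newenvironment{remark}{\begin{statement}{\bf Remark.}\rm}{\end{statement}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\pr}{\operatorname{pr}}

\title{Currents in tautological classes via the maximum principle}
\author{Claude}
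\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold, and let $V$ be an extension of $\sO_X^{\oplus r}$ by $\sO_X$. Cao and H\"oring determined all the closed positive currents in the tautological class of $V$, using the positivity of direct image sheaves. We give a short proof of their theorem which relies on harmonic $1$-forms, the Poisson equation on $X$ and the maximum principle. We also derive their application to the cotangent bundle of a torus fibration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A theorem of Cao-H\"oring}

A nef line bundle can have very few semipositive metrics, even if singularities are allowed. The standard illustration is due to Demailly, Peternell and Schneider:

\begin{example} \cite[Example 1.7]{DPS94} \label{example-DPS}
Consider the nontrivial extension $V$ of $\sO_A$ by itself on an elliptic curve $A$. The quotient $V \to \sO_A$ defines a curve $E \subset \PP(V)$. Its cohomology class is nef, yet $[E]$ is the only closed positive current representing it.
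\end{example}

Cao and H\"oring showed that this phenomenon persists in every dimension and every rank:

\begin{theorem} \cite[Thm.1.2]{CH23} \label{theorem-main}
On a compact K\"ahler manifold $X$, consider an exact sequence of holomorphic vector bundles
\begin{equation} \label{extension}
0 \to \sO_X \to V \to \sO_X^{\oplus r} \to 0.
\end{equation}
If $h^0(X,V)=1$, the only closed positive current in $c_1(\sO_{\PP(V)}(1))$ is $[E]$, where $E$ is the divisor $\PP(\sO_X^{\oplus r}) \subset \PP(V)$.
\end{theorem}

Their main result, restated below as Theorem \ref{theorem-general}, describes the semipositive metrics on $\sO_{\PP(V)}(1)$ for any value of $h^0(X,V)$. It has the following consequence:

\begin{theorem} \cite[Thm.1.3]{CH23} \label{theorem-fibration}
Let $X$ be a compact K\"ahler manifold with pseudoeffective cotangent bundle, and let $f: X \to Y$ be a fibration over a smooth compact curve whose general fibre is a complex torus. Then the saturation $\sV \subset \Omega_X$ of the image of $f^* f_* \Omega_X$ is pseudoeffective.
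\end{theorem}

The proof in \cite{CH23} combines Siu's decomposition, multiplier ideals, the positivity of direct images \cite{PT18}, a flatness criterion for singular metrics \cite{CP17} and the flat connections on numerically flat bundles, and it involves two inductions on the rank. In this note we prove the three theorems without any of these tools.

\subsection{Strategy and earlier work}

The complement $G = \PP(V) \setminus E$ is an affine bundle, diffeomorphic to $X \times \C^r$. We write its points as $(x,v)$. A semipositive metric on $\sO_{\PP(V)}(1)$ defines a plurisubharmonic (psh) function on $G$ of at most logarithmic growth in $v$, and Theorem \ref{theorem-main} says that this function is constant. By the maximum principle it is enough to find one smooth function $\rho$ which grows like a positive power of $|v|$, and whose Levi form has a negative eigenvalue at every point outside a compact set. We take for $\rho$ a small power of $|v|$, plus a term of lower order obtained by solving a Poisson equation on $X$.

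The comparison with such a function is the method of Ueda \cite[Thm.2]{Ued83}, who studied psh functions on a surface near a compact curve with flat normal bundle. Koike \cite[Cor.1.2]{Koi15} realised that Ueda's theorem explains Example \ref{example-DPS}, and his argument covers the case $\dim X = r = 1$ of Theorem \ref{theorem-main}. The use of a lower order term to replace a coefficient by its mean value is also classical, see for instance the perturbed test functions of homogenisation theory \cite{Eva89}.

For $r \geq 2$ the normal bundle of $E \simeq X \times \PP^{r-1}$ is ample on the second factor, so we are outside the setting of Ueda's theorem. Our contribution is the choice of the local sections \eqref{section} of $G \to X$, along which the negative eigenvalue can be detected for every $X$ and every $r$.

Recently Wu \cite{Wu26} used generalised Ueda classes to exclude {\em smooth} semipositive metrics on tautological bundles of this kind, also on non-K\"ahler manifolds. That argument does not describe the singular metrics, and we are not aware of an earlier proof of Theorem \ref{theorem-main} other than the one in \cite{CH23}.

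\section{Notation and basic facts}

Manifolds are connected, and $\PP(V)$ is the bundle of lines in $V^*$. We count the constant $-\infty$ among the psh functions. Recall that two psh functions which agree outside a proper analytic subset are equal, and that a psh function which attains its maximum is constant. These and the other standard facts on currents that we use can be found in \cite{Dem12}.

Let $V$ be a vector bundle on a compact manifold, and let $h$ be a singular metric on $\sO_{\PP(V)}(1)$ with semipositive curvature. Then $\varphi(\xi) = \log |\xi|^2_{h^*}$ is a psh function on $V^*$, not identically $-\infty$, and $i \partial \dbar \varphi$ is the pull-back of $i\Theta_h$ outside the zero section. We have
\begin{equation} \label{growth}
\varphi(\lambda \xi) = \varphi(\xi) + \log |\lambda|^2 \quad (\lambda \in \C^*), \qquad \varphi(\xi) \leq \log \|\xi\|^2 + C,
\end{equation}
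where $\| \cdot \|$ is any smooth Hermitian metric on $V^*$. The inequality holds because $\varphi$ is bounded above on the unit sphere bundle.

On a compact K\"ahler manifold $(X, \omega)$ we integrate functions against the volume form, normalised to have total mass one. We set $\Delta = \Lambda_\omega \, i \partial \dbar$ and normalise the pointwise norm of $1$-forms so that
$$
\Delta (\chi \circ b) = \chi'(b) \, \Delta b + \chi''(b) \, |\dbar b|^2
$$
for smooth real functions $b$ and $\chi$. Besides the $\partial\dbar$-lemma we need two facts from Hodge theory:
\begin{itemize}
\item every class in $H^1(X, \sO_X)$ is represented by a unique $d$-closed $(0,1)$-form;
\item for every smooth function $b$ with $\int_X b = 0$ there is a unique smooth function $k$ with $\Delta k = b$ and $\int_X k = 0$.
\end{itemize}

The rest of this section is needed only for Theorem \ref{theorem-fibration}.

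\begin{definition} \label{definition-pseff}
Let $\sE$ be a reflexive sheaf on a compact K\"ahler manifold $X$. Let $\pi: P \to X$ be a resolution of the component of $\PP(\sE)$ dominating $X$, equal to $\PP(\sE)$ over the locus where $\sE$ is locally free. Denote by $\pi^* \sE \to L$ the tautological quotient line bundle. We call $\sE$ pseudoeffective if $L + \Lambda$ is pseudoeffective for some effective divisor $\Lambda$ such that $\pi(\Lambda)$ has codimension at least two.
\end{definition}

\begin{remark}
This is the property established in \cite{CH23}, cf.\ Remark 2.5 there. For $X$ projective it implies the algebraic condition \cite[Defn.2.2]{CH23}, which asks for nonzero sections of $S^{[i]} \sE \otimes \sO_X(jH)$ with $H$ ample and $i/j$ arbitrarily large. Indeed, choose $d>0$ such that $L + d\pi^* H$ is big. Then $N(L+\Lambda) + L + d \pi^* H$ is big for every $N \in \N$, so its $l$-th multiple has a nonzero section for some $l>0$. This gives a section of $S^{[l(N+1)]} \sE \otimes \sO_X(ldH)$ outside a subset of codimension at least two, and it extends by reflexivity.
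\end{remark}

\section{Extensions of trivial bundles and pseudoeffective subsheaves}

Our goal is the following statement, which contains Theorem \ref{theorem-main}.

\begin{theorem} \cite[Thm.3.1]{CH23} \label{theorem-general}
Let $V$ be an extension \eqref{extension} on a compact K\"ahler manifold $X$, and write $h^0(X,V) = 1+a$. Denote by
$$
\pr: V^* \to \C^{1+a}, \qquad \tau: \PP(V) \dashrightarrow \PP^a
$$
the maps defined by a basis of $H^0(X,V)$. Let $h$ be a singular metric on $\sO_{\PP(V)}(1)$ with semipositive curvature, and let $\varphi$ be the corresponding psh function on $V^*$.
\begin{itemize}
\item We have $\varphi = \psi \circ \pr$ for a psh function $\psi$ on $\C^{1+a}$.
\item For $a=0$ we have $\frac{i}{2\pi} \Theta_h = [E]$, where $E = \PP(\sO_X^{\oplus r})$.
\item For $a \geq 1$ we have $\frac{i}{2\pi} \Theta_h = \tau^* T$ with $T$ a closed positive current on $\PP^a$.\footnote{Here $\tau^* T = \mu_* q^* T$, where $\mu$ is the blow-up of the base locus of $\tau$ and $q$ is the submersion $\tau \circ \mu$.}
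\end{itemize}
\end{theorem}

We first introduce coordinates on $V^*$.

\begin{remark} \label{remark-coordinates}
In the dual sequence $0 \to \sO_X^{\oplus r} \to V^* \to \sO_X \to 0$, lift the section $1$ to a smooth section $\sigma$ of $V^*$. Then $\dbar \sigma = -\eta$, where $\eta = (\eta_1, \ldots, \eta_r)$ is a vector of $\dbar$-closed $(0,1)$-forms. Adding a smooth $\C^r$-valued function to $\sigma$, we can assume that $d\eta = 0$. We write the points of $V^*$ as
$$
t \, \sigma(x) + v, \qquad x \in X, \ t \in \C, \ v \in \C^r.
$$
The function $t$ is holomorphic: it is the section of $V$ that defines $E$. The complex manifold $G = \{t=1\}$ is diffeomorphic to $X \times \C^r$ via $(x,v)$, and
\begin{equation} \label{holomorphic}
\text{a local section } x \mapsto (x,s(x)) \text{ of } G \text{ is holomorphic} \iff \dbar s = \eta.
\end{equation}

Up to sign, the classes of the $\eta_j$ are the images of the standard basis under the coboundary map $\C^r \to H^1(X, \sO_X)$ of \eqref{extension}, whose kernel has dimension $a$. After a linear change of coordinates on $\C^r$ we can therefore assume that
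$$
\eta_1, \ldots, \eta_{r-a} \ \text{ are $L^2$-orthonormal}, \qquad \eta_{r-a+1} = \ldots = \eta_r = 0.
$$
Write $v = (v', v'') \in \C^{r-a} \times \C^a$ accordingly. Then $V \simeq V' \oplus \sO_X^{\oplus a}$, where $V'$ is the extension given by $\eta_1, \ldots, \eta_{r-a}$ and $h^0(X,V')=1$. For a suitable basis of $H^0(X,V)$ we have $\pr = (t, v'')$. In particular the evaluation map $H^0(X,V) \otimes \sO_X \to V$ is injective at every point.
\end{remark}

The next lemma contains the only computation of the proof.

\begin{lemma} \label{lemma-barrier}
Assume that $a=0$ and $r \geq 1$, and let $0 < \gamma < \frac{1}{r+1}$. Then there exist $R>0$ and a smooth real function $\rho$ on $\{ v \neq 0 \} \subset G$ such that, at every point with $|v| \geq R$, we have $\rho \geq \frac{1}{2} |v|^{2\gamma}$ and the Levi form $i \partial \dbar \rho$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
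Set $|\eta|^2 = \sum |\eta_j|^2$, and set $\eta_e = \sum \bar e_j \eta_j$ for every unit vector $e \in \C^r$. Since the $\eta_j$ are orthonormal we have
\begin{equation} \label{means}
\int_X |\eta|^2 = r, \qquad \int_X |\eta_e|^2 = 1.
\end{equation}

{\em 1st step. A holomorphic section through each point.}
Fix $(x_0, v_0) \in G$ with $v_0 \neq 0$, and put $e = v_0/|v_0|$. The $\eta_j$ and their conjugates are closed, so near $x_0$ there is a $\C^r$-valued function $s$ such that
\begin{equation} \label{section}
ds = \eta + r \, \overline{\eta_e} \, e, \qquad s(x_0) = v_0.
\end{equation}
Comparing types we get $\dbar s = \eta$ and $\partial s = r \, \overline{\eta_e} \, e$, and moreover $\partial \dbar s = 0$. By \eqref{holomorphic} the section $x \mapsto (x, s(x))$ is holomorphic. At $x_0$ we have
\begin{align*}
\dbar |s|^2 &= \sum_j \big( \bar s_j \, \dbar s_j + s_j \, \overline{\partial s_j} \big) = (r+1) \, |v_0| \, \eta_e, \\
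\Delta |s|^2 &= |\dbar s|^2 + |\partial s|^2 = |\eta|^2 + r^2 |\eta_e|^2.
\end{align*}
It follows that
\begin{equation} \label{laplacian}
(\Delta |s|^{2\gamma})(x_0) = \gamma \, |v_0|^{2\gamma-2} \, b(x_0,e),
\end{equation}
where $b(\cdot, e)$ is the function on $X$ given by
$$
b(\cdot,e) = |\eta|^2 + \big( r^2 - (1-\gamma)(r+1)^2 \big) |\eta_e|^2.
$$
By \eqref{means} its mean value is negative and independent of $e$:
$$
\int_X b(\cdot, e) = -c, \qquad c := (r+1) \big( 1 - \gamma (r+1) \big) > 0.
$$

{\em 2nd step. Replacing $b$ by its mean value.}
Let $k(\cdot, e)$ be the solution with mean value zero of
\begin{equation} \label{poisson}
\Delta k(\cdot, e) = - c - b(\cdot, e).
\end{equation}
The right hand side is real. It is a linear combination of the finitely many functions $\langle \eta_j, \eta_l \rangle - \delta_{jl}$, which have mean value zero, with coefficients polynomial in $e$ and $\bar e$. Thus $k$ is real and smooth in $(x,e)$. We define
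$$
\rho(x,v) = |v|^{2\gamma} + K(x,v), \qquad K(x,v) = \gamma \, |v|^{2\gamma-2} \, k(x, v/|v|).
$$

We compute the Laplacian of $x \mapsto K(x,s(x))$ at $x_0$ by the chain rule. The term in which both derivatives fall on the first variable is $\gamma |v_0|^{2\gamma-2} \Delta k(\cdot,e)(x_0)$. Since $\Delta s = 0$, each remaining term is a derivative of $K$ involving the variable $v$, multiplied by one or two first derivatives of $s$. The former is $O(|v_0|^{2\gamma-3})$ for $|v_0| \geq 1$, because $X$ is compact and $K$ is positively homogeneous of degree $2\gamma-2$ in $v$. The latter are bounded independently of $(x_0,v_0)$ by \eqref{section}. Together with \eqref{laplacian} and \eqref{poisson} this gives
$$
\Delta \big( \rho(x, s(x)) \big) \big|_{x = x_0} = - c \, \gamma \, |v_0|^{2\gamma-2} + O(|v_0|^{2\gamma-3}),
$$
uniformly in $(x_0, v_0)$. Choose $R$ so large that this expression is negative for $|v_0| \geq R$, and that $|K| \leq \frac{1}{2} |v|^{2\gamma}$ for $|v| \geq R$. The left hand side is the trace of the pull-back of $i \partial \dbar \rho$ by a holomorphic section through $(x_0,v_0)$. Hence $i \partial \dbar \rho$ has a negative eigenvalue at this point.
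\end{proof}

The maximum principle now yields a Liouville theorem on $G$:

\begin{proposition} \label{proposition-liouville}
Assume that $a=0$. Let $u$ be a psh function on $G$ such that $u \leq C(1+|v|)^{\delta}$ for some $C>0$ and some $0 < \delta < \frac{2}{r+1}$. Then $u$ is constant.
\end{proposition}

\begin{proof}
For $r=0$ the manifold $G = X$ is compact, so we can assume that $r \geq 1$ and $u \not\equiv -\infty$. Choose $\gamma$ with $\delta < 2\gamma < \frac{2}{r+1}$, and take $\rho$ and $R$ from Lemma \ref{lemma-barrier}. Let $M$ be the maximum of $u$ on the compact set $\{ |v| \leq R \}$.

For $\varepsilon>0$ the function $u - \varepsilon \rho$ is upper semicontinuous on $\{ |v| \geq R \}$ and tends to $-\infty$ as $|v| \to \infty$. It therefore attains a finite maximum on this set, at some point $p$. Suppose that $p$ lies in $\{ |v| > R \}$, and take a holomorphic disc centred at $p$ and tangent to a negative direction of $i\partial\dbar\rho$. On a small circle around $p$ in this disc the mean value of $u$ is at least $u(p)$, while the mean value of $\rho$ is strictly less than $\rho(p)$. So the mean value of $u - \varepsilon \rho$ exceeds its maximum, which is absurd.

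Thus $p$ lies in $\{ |v| = R \}$, where $u \leq M$ and $\rho \geq 0$. This shows that $u \leq M + \varepsilon \rho$ on $\{ |v| \geq R \}$. Letting $\varepsilon \to 0$ we obtain $u \leq M$ on $G$. Hence $u$ attains its maximum and is constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem-general} and \ref{theorem-main}]
We use the coordinates of Remark \ref{remark-coordinates}. The fibre of $\pr$ over a point $(1, v'')$ is a copy of the manifold $G$ attached to $V'$. By \eqref{growth} we have
$$
\varphi \leq \log (1 + |v'|^2 + |v''|^2) + C
$$
on this fibre, so $\varphi$ is constant on it by Proposition \ref{proposition-liouville}. By homogeneity $\varphi$ is constant on every fibre of $\pr$ with $t \neq 0$. Fix $x_0 \in X$ and set
$$
\psi(t, v'') = \varphi \big( t \, \sigma(x_0) + (0, v'') \big).
$$
This is the restriction of $\varphi$ to a linear subspace of $V^*_{x_0}$, so it is psh. The psh functions $\varphi$ and $\psi \circ \pr$ agree on $\{ t \neq 0 \}$, hence everywhere.

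If $a=0$, then $\psi(t) = \log |t|^2 + \psi(1)$ by homogeneity, and the Poincar\'e-Lelong formula gives $\frac{i}{2\pi} \Theta_h = [E]$. This also proves Theorem \ref{theorem-main}: by the $\partial\dbar$-lemma on the K\"ahler manifold $\PP(V)$, every closed positive current in $c_1(\sO_{\PP(V)}(1))$ is of the form $\frac{i}{2\pi} \Theta_h$.

If $a \geq 1$, the homogeneity of $\psi$ shows that it defines a singular metric on $\sO_{\PP^a}(1)$. Let $T \geq 0$ be its curvature current, normalised by the factor $\frac{i}{2\pi}$. Then $\frac{i}{2\pi} \Theta_h = \tau^* T$ outside the base locus $\{ t = 0, \ v'' = 0 \}$, which is empty or of codimension $1+a \geq 2$. Closed positive $(1,1)$-currents have no mass on such a set, so the equality holds on $\PP(V)$.
\end{proof}

For the application we follow \cite{CH23} in restricting to the general fibre and letting the metric descend to $\sV$.

\begin{proof}[Proof of Theorem \ref{theorem-fibration}]
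Let $\varphi$ be the psh function on $T_X$ given by a semipositive singular metric on $\sO_{\PP(\Omega_X)}(1)$. Being saturated, the sheaf $\sV$ is reflexive, and it is a subbundle of $\Omega_X$ outside an analytic set $Z \subset X$ of codimension at least two.

{\em 1st step. Restriction to the fibres.}
Choose a dense Zariski open subset $Y_0 \subset Y$ over which $f$ is a submersion whose fibres are tori, and over which $f_* \Omega_X$ commutes with base change. Set $X_0 = f^{-1}(Y_0)$. For a fibre $F \subset X_0$ the conormal sequence
$$
0 \to \sO_F \to \Omega_X|_F \to \Omega_F \simeq \sO_F^{\oplus \dim F} \to 0
$$
is of the form \eqref{extension}. The morphism $f^* f_* \Omega_X \to \Omega_X$ restricts to the evaluation map of $\Omega_X|_F$, which is injective at every point by Remark \ref{remark-coordinates}. So its image is a subbundle over $X_0$, and $\sV|_F = H^0(F, \Omega_X|_F) \otimes \sO_F$. Either $\varphi \equiv -\infty$ on $T_X|_F$, or Theorem \ref{theorem-general} applies to this restriction. In both cases we obtain:
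\begin{equation} \label{descent}
\text{for } x \in X_0 \text{ and } \xi \in T_{X,x}, \text{ the value } \varphi(\xi) \text{ depends only on } \xi|_{\sV_x}.
\end{equation}

{\em 2nd step. Construction of the metric.}
Take $\pi: P \to X$ and $L$ as in Definition \ref{definition-pseff} for the sheaf $\sV$. A local trivialisation of $L$ turns the tautological quotient into a linear form $\ell: \pi^* \sV \to \sO_P$. The cokernel of the restriction map
$$
\pi^* T_X \to \mathcal{H}om(\pi^* \sV, \sO_P)
$$
is coherent and supported in $\pi^{-1}(Z)$. Hence on a small connected neighbourhood $U$ of any point of $P$ there are a holomorphic function $g \not\equiv 0$ and a holomorphic section $\xi$ of $\pi^* T_X$ which restricts to $g \ell$. Near a point outside $\pi^{-1}(Z)$ we can take $g=1$. We set
$$
w = \varphi(\xi) - \log |g|^2.
$$

At the points of $U \cap \pi^{-1}(X_0)$ where $g \neq 0$, we have $w = \varphi(\xi/g)$, and $\xi/g$ restricts to $\ell$. By \eqref{descent} this value depends only on $\ell$, and multiplying $\ell$ by a unit $\lambda$ adds $\log |\lambda|^2$ to it. The psh function $\varphi(\xi)$ is not identically $-\infty$, since otherwise \eqref{descent} and homogeneity would give $\varphi = -\infty$ on a nonempty open subset of $T_X$. So the functions $w$ are locally integrable, and they are the local weights of a singular metric on $L$.

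The current $S = \frac{i}{2\pi} \partial \dbar w$ is positive outside $\pi^{-1}(Z)$, and $S \geq -[\operatorname{div} g]$ on $U$. In particular it has measure coefficients, and on $U$ we have
$$
S \geq \mathbf{1}_{\pi^{-1}(Z)} \, S \geq - \mathbf{1}_{\pi^{-1}(Z)} \, [\operatorname{div} g].
$$
Let $D$ be the sum of the prime divisors contained in $\pi^{-1}(Z)$. Since $P$ is compact, we get $S + N[D] \geq 0$ for some $N \in \N$. Thus $L + ND$ is pseudoeffective, and $\pi(D) \subset Z$ has codimension at least two.
\end{proof}

\end{document}
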